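\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\tP}{\tilde P^{(m)}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\CC}{\operatorname{CC}}

\begin{document}

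\title[Smooth pairs and block permutations]{Smooth pairs and parabolic Kazhdan--Lusztig polynomials of block permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing each entry of two permutations $x\le w$ in $S_n$ by a block of size $m$ leads to a parabolic Kazhdan--Lusztig polynomial for $S_{mn}$.
Lapid conjectured that, after division by an explicit power of $q$, it behaves like $P_{x,w}$.
We settle every part of this conjecture for every $m\ge2$.
The quotient is $1$ if and only if the Schubert variety $X_w$ is smooth along the cell $Y_x$, and it has the predicted invariance under descents.
However, the predicted degree is wrong for a pair in $S_8$, and the quotient can have a pole at $q=0$ whose order grows like $n^2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Fl_n$ be the variety of complete flags in $\C^n$, and let $Y_w\subset X_w$ be the Schubert cell and the Schubert variety of $w\in S_n$.
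A pair $(w,x)$ with $x\le w$ is called \emph{smooth} if $X_w$ is smooth along $Y_x$.
This happens exactly when the Kazhdan--Lusztig polynomial $P_{x,w}$ is $1$ \cite{KL,Deo85}.

Fix $m\ge1$ and cut $\{1,\dots,mn\}$ into consecutive \emph{blocks} $I_1,\dots,I_n$ of size $m$.
Let $H\simeq S_m^n$ be the subgroup of $S_{mn}$ that preserves each block.
For $x\in S_n$ let $\tilde x\in S_{mn}$ map each $I_i$ increasingly onto $I_{x(i)}$.
For $x\le w$ define a Laurent polynomial $\tP_{x,w}$ by
\[
\sum_{y\in H}\sgn y\ P_{\tilde xy,\tilde w}=q^{\binom m2(\ell(w)-\ell(x))}\,\tP_{x,w}.
\]
The left-hand side is a parabolic Kazhdan--Lusztig polynomial \cite{Deo87}.
Its value at $1$ is the multiplicity of the simple $\mathfrak{gl}_{mn}$-module of highest weight $\tilde w\cdot0$
in the scalar generalized Verma module of type $(m,\dots,m)$ and highest weight $\tilde x\cdot0$.

Lapid and M\'inguez \cite{LM} showed that $\tP_{x,w}(1)=1$ if $(w,x_0)$ is smooth for some $213$-avoiding $x_0\le x$.
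This is one of a family of identities that they deduced from an irreducibility theorem for $p$-adic general linear groups.
The tightness theorem of \cite{Lap2} was proved for the sake of that deduction.
These identities, together with computations for $mn\le12$, led to the following.

\begin{conjecture}[{Lapid \cite[Conjecture 1.1]{Lap1}}]
Let $x\le w$ in $S_n$.
\begin{enumerate}
\item[(C1)] $\tP_{x,w}$ is a polynomial.
\item[(C2)] $\tP_{x,w}(0)=1$.
\item[(C3)] $\tP_{x,w}=\tP_{xs,w}$ if $s$ is a simple reflection and $ws<w$.
\item[(C4)] $\deg\tP_{x,w}=m\deg P_{x,w}$. In particular, $\tP_{x,w}=1$ if and only if $(w,x)$ is smooth.
\end{enumerate}
\end{conjecture}

The case $n=2$ follows from work of Brenti \cite{Bre}. Lapid \cite{Lap1} treated $m=2$ when $w$ is a product of distinct simple reflections.
Gurevich \cite{Gur} proved that $\tP_{x,w}=1$ under the hypothesis of Lapid and M\'inguez.
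Our first result is the smoothness criterion in full.

\begin{theorem}\label{thm: smooth}
For any $m\ge1$ and $x\le w$ in $S_n$,
\[
(w,x)\text{ is smooth}\iff\tP_{x,w}(1)=1\iff\tP_{x,w}=1.
\]
\end{theorem}

Our second result decides the rest of the conjecture. We write $f\succeq g$ if $f-g$ has non-negative coefficients.

\begin{theorem}\label{thm: rest}
Let $m\ge2$.
\begin{enumerate}
\item\label{part: true} Assertion \textup{(C3)} holds. Moreover, $\tP_{x,w}\succeq\tP_{y,w}\succeq1$ whenever $x\le y\le w$.
\item\label{part: deg} For $x=15372648$ and $w=56781234$ we have $\deg P_{x,w}=3$ and $\deg\tP_{x,w}=4m-1$.
Thus the degree formula in \textup{(C4)} is false.
\item\label{part: pole} There is $c>0$, depending on $m$, such that for all large $n$ some $\tP_{x,w}$ with $x\le w$ in $S_n$
has a pole of order at least $cn^2$ at $q=0$. Thus \textup{(C1)} and \textup{(C2)} are false.
\end{enumerate}
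\end{theorem}

The order of the pole is trivially at most $\binom m2\binom n2$, so the growth rate in the last part is optimal.
Our examples with a pole are large, and we do not know the least $n$ for which one exists.

One may compare these results with the behavior of Littlewood--Richardson coefficients under scaling.
Theorem \ref{thm: smooth} is an analogue of Fulton's conjecture, proved in \cite{KTW}, that multiplicity one is preserved.
The degree formula would have been an analogue of saturation \cite{KT}.

The method of \cite{LM} gives an identity for every double coset of $H$ between $\tilde x_0$ and $\tilde w$,
and these identities fail for general smooth pairs \cite[\S1]{Lap1}.
We argue instead at a single point of the cotangent bundle of $\Fl_{mn}$.
We degenerate the product of $m$ copies of the conormal variety of $X_w$ and show that the limit is smooth at that point.
This takes the place of the irreducibility theorem.
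It also explains the tightness theorem geometrically (Remark \ref{rem: tight}).
The counterexamples come from the intersection cohomology of varieties of block matrices with rank conditions.
The next section reduces both theorems to three propositions.

\section{Statement of main technical results}

\subsection{Notation and preliminaries}
We fix $m$, put $N=mn$, and regard $S_n$ as a subgroup of $S_{n'}$ for $n\le n'$.
The longest elements of $S_n$, $S_N$ and $H$ are $w_0$, $\omega$ and $\omega_H$.
The rank function of a permutation $u$ is $r_u(i,j)=\#\{a\le i:u(a)\le j\}$, and $y\le u$ if and only if $r_y\ge r_u$.
We write $t_{i,j}$ for the transposition of $i$ and $j$.

By \cite{LS}, the tangent space of $X_w$ at the torus fixed point $x$ has a basis given by the invariant curves
joining $x$ to those $xt\le w$ for which $t$ is a transposition. Hence the set $\RR(w,x)$ of transpositions $t$ with $x<xt\le w$ satisfies
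\begin{equation}\label{eq: LS}
\#\RR(w,x)\ge\ell(w)-\ell(x),\text{ with equality if and only if $(w,x)$ is smooth.}
\end{equation}

Let $T_u$ be the standard basis of the Hecke algebra of $S_N$, normalized by $(T_s+v)(T_s-v^{-1})=0$.
The Kazhdan--Lusztig basis is
\[
C_u=\sum_yh_{y,u}T_y,\qquad h_{y,u}=v^{\ell(u)-\ell(y)}P_{y,u}(v^{-2}),
\]
and $\mu(y,u)$ is the coefficient of $v$ in $h_{y,u}$. The inversion formula \cite{KL} reads
\begin{equation}\label{eq: inv}
T_u=\sum_y\sgn(uy)\,h_{\omega u,\omega y}\,C_y.
\end{equation}
Lusztig's function is $\af(u)=\sum_i\binom{\lambda_i}2$, where the $\lambda_i$ are the column lengths of the Robinson--Schensted shape of $u$.
The structure constants of the basis $C_u$ are $\succeq0$, and $\af(z)\ge\af(u)$ if $C_z$ occurs in $C_yC_u$ \cite[Chapters 14--15]{Lus}.

\subsection{Positivity}
Let $J\subset S_N$ be a standard parabolic subgroup. Write
\[
C_u=\sum_z\sum_{y\in J}c^J_{zy,u}\,T_zC_y,\quad\text{that is,}\quad h_{zy,u}=\sum_{y'\in J}c^J_{zy',u}\,h_{y,y'},
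\]
where $z$ runs over the minimal representatives of $S_N/J$.
Then $c^J_{zy,u}\succeq0$ by \cite{GH}; see also \cite[\S4.4]{BB}. It follows that $c^J_{zy,u}\preceq h_{zy,u}$, and that
\begin{equation}\label{eq: cmu}
\text{if $u\notin zJ$, then the coefficient of $v$ in $c^J_{zy,u}$ is $\mu(zy,u)$.}
\end{equation}

At $v=1$ there is a version for non-standard subgroups, due to Billey and Braden \cite[\S4.3]{BB}.
Let $W'\subset S_N$ be the group preserving each part of a set partition.
Identify it with a product of symmetric groups by increasing bijections, and let $P'$ denote its Kazhdan--Lusztig polynomials.
If $u,z\in S_N$ and $z$ is increasing on each part, then there are integers $a_{y'}\ge0$ such that
\begin{equation}\label{eq: BB}
P_{zy,u}(1)=\sum_{y'\in W'}a_{y'}P'_{y,y'}(1)\quad\text{for all }y\in W'.
\end{equation}

\subsection{Reformulation}
It is useful to let the upper index be arbitrary. For $x\in S_n$ and $u\in S_N$ put
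\[
\nu_{x,u}=c^H_{\tilde x,u}=\sum_{y\in H}(-v)^{\ell(y)}h_{\tilde xy,u}\succeq0.
\]
The two expressions agree because the character $T_y\mapsto(-v)^{\ell(y)}$ kills $C_y$ for $y\ne e$. We have
\begin{equation}\label{eq: dict}
\nu_{x,\tilde w}=v^{m(\ell(w)-\ell(x))}\,\tP_{x,w}(v^{-2}).
\end{equation}
Since $\tilde x$ normalizes $H$ and preserves its length function, $\nu_{x^{-1},u^{-1}}=\nu_{x,u}$.
If $us<u$ for a simple $s\in H$, the terms of the sum cancel in pairs. Therefore
\begin{equation}\label{eq: red}
\text{$\nu_{x,u}=0$ unless $u$ is \emph{$H$-reduced}, i.e., minimal in $HuH$.}
\end{equation}
If $J\supset H$, $\tilde x\in J$ and $\tilde z$ is minimal in $\tilde zJ$, then by definition
\begin{equation}\label{eq: trans}
\nu_{zx,u}=\sum_{y\in J}c^J_{\tilde zy,u}\,\nu_{x,y}.
\end{equation}

Let $s=t_{i,i+1}\in S_n$, and let $J$ be obtained from $H$ by merging $I_i$ and $I_{i+1}$.
The $H$-reduced elements of $J$ are $\delta_0=e,\delta_1,\dots,\delta_m=\tilde s$.
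Here $\delta_k$ exchanges the last $k$ elements of $I_i$ with the first $k$ elements of $I_{i+1}$, keeping their order.
We have $\af(\delta_k)=k$, and $\nu_{e,\delta_k}=v^k$ by \cite{Bre}. Also, $\nu_{s,\delta_k}$ is $1$ for $k=m$ and $0$ otherwise.
So for $x<xs$,
\begin{equation}\label{eq: rankone}
\nu_{x,u}=\sum_{k=0}^mv^kc^J_{\tilde x\delta_k,u},\qquad\nu_{xs,u}=c^J_{\tilde x\delta_m,u}.
\end{equation}

\subsection{First step}
By \eqref{eq: dict}, the next two lemmas give Theorem \ref{thm: rest}(\ref{part: true}).

\begin{lemma}\label{lem: descent}
If $s$ is simple, $ws<w$ and $x<xs$, then $\nu_{x,\tilde w}=v^m\nu_{xs,\tilde w}$.
\end{lemma}

\begin{proof}
Let $J$ be as in \eqref{eq: rankone}. In the basis $T_zC_y$, the product $C_{\widetilde{ws}}C_{\tilde s}$ involves only elements $y$ with $\af(y)\ge\af(\tilde s)=m$.
As $C_{\tilde w}$ occurs in this product, positivity gives the same property for $C_{\tilde w}$.
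Hence only $k=m$ contributes to \eqref{eq: rankone}.
\end{proof}

For $m=1$ the following is Irving's theorem \cite{Irv}.
The embeddings in the proof are the geometric form of homomorphisms between scalar generalized Verma modules (cf.\ \cite{Mat}).

\begin{lemma}\label{lem: mono}
If $x\le y$, then $\nu_{x,u}\succeq v^{m(\ell(y)-\ell(x))}\nu_{y,u}$ for all $u\in S_N$.
\end{lemma}

\begin{proof}
We use Borel equivariant mixed sheaves on $\Fl_N$ and their convolution.
Let $\Delta_u$ and $\IC_u$ be the extension by zero and the intermediate extension of the constant perverse sheaf of weight $0$ on $Y_u$.
Their classes are $T_u$ and $C_u$, and lowering the weight by one multiplies a class by $-v$.
For $z\in S_n$ put
\[
D_z=\Delta_{\tilde z}*\IC_{\omega_H}\simeq\IC_{\omega_H}*\Delta_{\tilde z}.
\]
This is the pullback of a standard sheaf on a partial flag variety, so it is perverse.
Since $\omega=\tilde w_0\omega_H$, formula \eqref{eq: inv} gives
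\[
[D_{w_0x}]=\sum_{y\in H}v^{\ell(y)}T_{\omega\tilde xy}=\sum_u\nu_{x,u}(-v)\,C_{\omega u}.
\]
Thus the coefficient of $v^k$ in $\nu_{x,u}$ is the multiplicity of $\IC_{\omega u}$ in the part of $D_{w_0x}$ of weight $-k$.

Let $s$ be simple. The case $n=2$ of this formula shows that the part of $D_s$ of lowest weight is $D_e\langle m\rangle$,
where $\langle m\rangle$ lowers weights by $m$. So $D_e\langle m\rangle\hookrightarrow D_s$.
We may assume that $y$ covers $x$. Then $w_0x=asb$ and $w_0y=ab$ for a simple $s$, with lengths adding in both products.
Convolution with a standard sheaf on either side is left $t$-exact, being a direct image with proper supports along an affine map \cite[4.1.2]{BBD}.
Applying $\Delta_{\tilde a}*(-)*\Delta_{\tilde b}$ we get $D_{w_0y}\langle m\rangle\hookrightarrow D_{w_0x}$.
\end{proof}

The next lemma adapts the sum formula behind Jantzen's multiplicity one criterion \cite{Jan}. A prime on $h$ or $\nu$ denotes $d/dv$.

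\begin{lemma}\label{lem: sum}
We have $\nu_{x,u}'(1)\ge m\sum_t\nu_{xt,u}(1)$, where $t$ runs over the transpositions with $xt>x$.
\end{lemma}

\begin{proof}
The bar involution sends $T_s$ to $T_s+v-v^{-1}$. Modulo $(v-1)^2$ it therefore sends $T_y$ to $T_y+(v-v^{-1})\sum_{yt<y}T_{yt}$.
As it fixes $C_u$, we get $h_{y,u}'(1)=\sum_{yt>y}P_{yt,u}(1)$.
Now differentiate the sum defining $\nu_{x,u}$. The transpositions in $H$ cancel the derivatives of the factors $(-v)^{\ell(y)}$. This leaves
\begin{equation}\label{eq: deriv}
\nu_{x,u}'(1)=\sum_{\substack{i<j\\x(i)<x(j)}}\sigma_{i,j},\qquad
\sigma_{i,j}=\sum_{y\in H}\ \sum_{a\in I_i,\,b\in I_j}\sgn y\ P_{\tilde xyt_{a,b},u}(1).
\end{equation}
Fix such a pair $i<j$. Apply \eqref{eq: BB} to $z=\tilde x$ and the partition obtained by merging $I_i$ and $I_j$.
By \eqref{eq: deriv} for the group $W'$, in which the two blocks are adjacent, $\sigma_{i,j}=\sum_kk\,a_{\delta_k}$.
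Similarly $\nu_{xt_{i,j},u}(1)=a_{\delta_m}$. Hence $\sigma_{i,j}\ge m\,\nu_{xt_{i,j},u}(1)$.
\end{proof}

\subsection{Statement}
The following three results are the core of the paper.

\begin{proposition}\label{prop: smooth}
If $(w,x)$ is smooth, then $\nu_{x,\tilde w}(1)=1$.
\end{proposition}

\begin{proposition}\label{prop: eight}
For $x=15372648$, $w=56781234$ and all $m\ge1$ we have $\mu(\tilde xt_{m,m+1},\tilde w)=1$.
\end{proposition}

\begin{proposition}\label{prop: univ}
For every $d$ there is $n_1>d$ with the following property.
Let $y\in S_{md}$ have odd length and be minimal in $Hy$.
Then there are $x_1,w_1\in S_{n_1}$, both increasing on $\{1,\dots,d\}$, such that $x_1(1)\ne w_1(1)$ and $\mu(\tilde x_1y,\tilde w_1)\ne0$.
\end{proposition}

Proposition \ref{prop: smooth} implies Theorem \ref{thm: smooth} as follows. Put $l=\ell(w)-\ell(x)$.
By Lemma \ref{lem: mono}, $\nu_{x,\tilde w}\succeq v^{ml}$. So $\nu_{x,\tilde w}(1)=1$ if and only if $\nu_{x,\tilde w}=v^{ml}$, that is, $\tP_{x,w}=1$.
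In that case Lemmas \ref{lem: sum} and \ref{lem: mono} give $ml\ge m\,\#\RR(w,x)$, and $(w,x)$ is smooth by \eqref{eq: LS}.

Proposition \ref{prop: eight} implies Theorem \ref{thm: rest}(\ref{part: deg}).
Indeed, by \eqref{eq: cmu} and the term $k=1$ of \eqref{eq: rankone} for $s=t_{1,2}$, the monomial $v^2$ occurs in $\nu_{x,\tilde w}$.
This polynomial has no constant term, and it equals $v^{8m}\tP_{x,w}(v^{-2})$.
Hence $\deg\tP_{x,w}=4m-1$ for all $m\ge1$. The case $m=1$ gives $\deg P_{x,w}=3$.

We prove the propositions in \S\ref{sec: smooth} and \S\ref{sec: mu}.
In \S\ref{sec: poles} we deduce Theorem \ref{thm: rest}(\ref{part: pole}) from Proposition \ref{prop: univ}.

\section{Smooth case}\label{sec: smooth}

In this section we fix a smooth pair $(w,x)$ and prove Proposition \ref{prop: smooth}.

\subsection{Notation}
Let $G=\GL_N(\C)$, with Lie algebra $\fg$. Let $B=\TT U$ be the upper triangular subgroup, with $\TT$ diagonal and $U$ unipotent,
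and let $\fb,\fn$ be the Lie algebras of $B,U$. We identify $u\in S_N$ with the point $uB$ of $\Fl_N=G/B$.

Let $Q\supset B$ be the parabolic subgroup with Weyl group $H$. Let $L\simeq\GL_m^n$ be its standard Levi subgroup and $\Sb$ the center of $L$.
We write $\fg_{i,j}$ for the matrices supported in $I_i\times I_j$.

Let $\zeta$ be the diagonal matrix with entries $1,\dots,m$ on each block, and let $M\simeq\GL_n^m$ be its centralizer.
The Weyl group $K\simeq S_n^m$ of $M$ preserves residues modulo $m$. We have $K\cap H=\{e\}$ and $\tilde w=(w,\dots,w)\in K$.
The flag variety $\Fl_M=MB/B\simeq\Fl_n^m$ is a component of the fixed locus of the center of $M$ in $\Fl_N$.

\subsection{A $Q$-stable Schubert variety}
Let $\hat X=X_{\tilde w\omega_H}$ be the closure of $Q\tilde wB/B$.
It contains $u$ if and only if $r_u(mi,mj)\ge m\,r_w(i,j)$ for all $i,j$.

\begin{lemma}\label{lem: hatX}
\begin{enumerate}
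\item $\hat X$ is smooth at $\tilde x$. Its tangent space there is spanned by the images of $\operatorname{Lie}Q$
and of the $\fg_{j,i}$ with $i<j$ and $x<t_{i,j}x\le w$.
\item If $y\in K$ lies in $X_w^m\subset\Fl_M$ and $y\ge\tilde x$ in $S_N$, then $X_w^m$ is smooth at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in S_N$ be a transposition. If $t\in H$, then $t\tilde x\in\hat X$.
Suppose that $t$ exchanges elements of $I_i$ and $I_j$, $i<j$. At multiples of $m$, the rank function of $t\tilde x$ is $(m-1)r_x+r_{t_{i,j}x}$.
Since $r_{t_{i,j}x}\ge r_x-1$ and $r_x\ge r_w$, this is $\ge m\,r_w$ if and only if $t_{i,j}x\le w$.
By \cite{LS} the tangent space is as stated. Its dimension is $\ell(\omega_H)+m^2\ell(w)=\dim\hat X$ because $(w,x)$ is smooth.

For the second part, $\hat X$ is smooth at $y$ since its smooth locus is open and $B$-stable.
Hence so is $\hat X\cap\Fl_M$, which near $y$ is the fixed locus of a torus.
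The open set $Q\tilde wB/B$ meets $\Fl_M$ in $Y_w^m$, as $K\cap\tilde wH=\{\tilde w\}$.
So $X_w^m$ is an irreducible component of $\hat X\cap\Fl_M$, and it is therefore smooth at $y$.
\end{proof}

\begin{remark}\label{rem: tight}
The tightness theorem of \cite{Lap2} says that $y\le w$ if $r_y=r_w$ on the set $\Sigma$ where $r_w=r_x$. It can be seen as follows.
The computation above shows that the conditions $\dim(V_{mi}\cap\C^{mj})\ge m\,r_w(i,j)$ on a flag $V_\bullet$, for $(i,j)\in\Sigma$, already cut out $T_{\tilde x}\hat X$.
So they define $\hat X$ near $\tilde x$, and hence on every $Q$-orbit whose closure contains $\tilde x$.
For $m>n$ the orbit of $(y,w,\dots,w)\in K$ is such an orbit, since $r_y+(m-1)r_w\le m\,r_x$.
It satisfies the conditions, so it lies in $\hat X$. This means that $r_y\ge r_w$.
\end{remark}

\subsection{Characteristic cycles}
We identify $T^*\Fl_N$ with $\{(gB,\xi):g^{-1}\xi g\in\fn\}$ by the trace form.
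The subvariety where $\xi\in\fn$ is the union of the closures $\Lambda_u$ of the conormal bundles of the cells $Y_u$.

We view a function $\varphi:S_N\to\Z$ as a $B$-invariant constructible function on $\Fl_N$.
The characteristic cycle map $\CC$ is a bijection from these functions to $\bigoplus_u\Z[\Lambda_u]$ \cite[Chapter IX]{KSc}.
We normalize it so that perverse sheaves have effective cycles. Put $\varphi_y(u)=P_{u,y}(1)$.
Then $\CC(\IC_y)=\sgn y\,\CC(\varphi_y)$ is effective and contains $\Lambda_y$. Its support is the singular support of $\IC_y$.

Let $f\in\fn$ be the direct sum of $n$ nilpotent Jordan blocks of size $m$. It commutes with the diagonal copy of $\GL_n$ in $M$. Put
\[
p=(\tilde x,f)\in T^*\Fl_N,\qquad\Phi(\varphi)=\sum_{y\in H}\sgn y\ \varphi(\tilde xy).
\]
Our goal is to prove that $\Phi(\varphi_{\tilde w})=1$.
Along the diagonal copy of $Y_w$ in $\Fl_M$, the covector $f$ is conormal to $Y_{\tilde w}$. Taking closures,
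\begin{equation}\label{eq: pin}
p\in\Lambda_{\tilde w}.
\end{equation}

The next lemma is a form of the principle that Whittaker functionals are microlocal stalks (cf.\ \cite{NT}).

\begin{lemma}\label{lem: whit}
If $p$ is not in the singular support of $\IC_y$, then $\Phi(\varphi_y)=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the linear function with differential $f$ on a $\TT$-equivariant affine chart centered at $\tilde x$. It is $\Sb$-invariant.
Let $F$ be its Milnor fiber at $\tilde x$, taken in a ball stable under the maximal compact subgroup $\Sb_c$ of $\Sb$. Put
\[
\Phi'(\varphi)=\varphi(\tilde x)-\int_F\varphi\,d\chi.
\]
Up to sign this is the Euler characteristic of the vanishing cycles of $\psi$ at $\tilde x$.
So it vanishes on any sheaf whose singular support misses $p$ \cite[\S8.6]{KSc}. It remains to show that $\Phi'=\Phi$.

Only the fixed points of $\Sb_c$ contribute to the integral, and they lie in $\tilde xLB/B$.
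This variety misses $Y_u$ for $u\notin\tilde xH$, and it meets $Y_{\tilde x}$ only in $\tilde x\notin F$.
Hence $\Phi'(1_{Y_u})=0$ for $u\notin\tilde xH$, and $\Phi'(1_{Y_{\tilde x}})=1$.
For a simple $s\in H$, the set $Y_u\cup Y_{us}$ is a union of fibers of the $\mathbb P^1$-fibration attached to $s$.
Since $f$ does not vanish on the fiber through $\tilde x$, we get $\Phi'(1_{Y_u})+\Phi'(1_{Y_{us}})=0$. These properties force $\Phi'=\Phi$.
\end{proof}

\subsection{Degeneration}
We use the deformation of $T^*\Fl_N$ familiar from Springer theory \cite[Chapter 3]{CG}. Let
\[
\EE=\{(gB,\xi,\tau)\in\Fl_N\times\fg\times\C:g^{-1}\xi g\in\tau\zeta+\fn\}.
\]
It is smooth over the $\tau$-line, with fiber $\EE_0=T^*\Fl_N$.
Let $\Lambda_y^M$ ($y\in K$) and $\CC_M$ be the analogues of $\Lambda_u$ and $\CC$ for $\Fl_M$.
Let $\YY^y\subset\EE$ be the closure, with reduced structure, of
\[
U\cdot\{(gB,\tau\zeta+\eta,\tau):(gB,\eta)\in\Lambda_y^M,\ \tau\ne0\}.
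\]
Note that $\xi\in\tau\zeta+\fn$ on $\YY^y$, and that $\YY^y$ lies over $X_y\subset\Fl_N$.

Put $U_M=U\cap M$, with Lie algebra $\fn_M$. For $\tau\ne0$, the Jordan decomposition gives $U\times_{U_M}(\tau\zeta+\fn_M)\simeq\tau\zeta+\fn$. Hence
\begin{equation}\label{eq: genfib}
\YY^y_\tau\simeq U\times_{U_M}\Lambda_y^M\qquad(\tau\ne0).
\end{equation}
The variety $\YY^y$ is irreducible and flat over the $\tau$-line.
So the scheme $\YY_0^y$ has pure dimension $\dim U$, and its cycle is a non-negative combination of the $[\Lambda_u]$.

\begin{lemma}\label{lem: spec}
Let $\varphi$ be a function on $K$, extended by zero to $S_N$.
If $\CC_M(\varphi)=\sum_yc_y[\Lambda_y^M]$, then $\CC(\varphi)=\sum_yc_y[\YY_0^y]$.
\end{lemma}

\begin{proof}
We compare $\TT$-equivariant multiplicities $\epsilon_u$ \cite{Bri} at the fixed points $(u,0)$.
For any function $\varphi'$ on $S_N$, the restriction of $\CC(\varphi')$ to the zero section is the degree zero part of the
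equivariant Chern--Schwartz--MacPherson class of $\varphi'$ \cite{AMSS}. This part equals $\sum_u\varphi'(u)[u]$ \cite{Web}.
The product of the weights of $T_u^*\Fl_N$ is $\sgn u\cdot\Pi$, where $\Pi$ is the product of the positive roots. Therefore
\begin{equation}\label{eq: loc}
\epsilon_u(\CC(\varphi'))=\sgn u\ \varphi'(u)/\Pi.
\end{equation}
In particular, a combination of the $[\Lambda_u]$ is determined by its equivariant multiplicities.

The fixed points of $\TT$ in $\EE_\tau$ are $(u,\tau u\zeta u^{-1},\tau)$. By flatness, the multiplicity of $\YY_\tau^y$ at this point does not depend on $\tau$.
Take $\tau=1$. If $u\notin K$, the point is not in $\YY^y_1$ and the multiplicity is $0$.
If $u\in K$, then by \eqref{eq: genfib} it is $\epsilon_u(\Lambda_y^M)$ divided by the product of the weights of $\fn/\fn_M$.
The lemma now follows from \eqref{eq: loc} for $M$ and for $G$.
\end{proof}

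\subsection{The tangent space}
The following is the key point.

\begin{lemma}\label{lem: tangent}
The cycle $[\YY_0^{\tilde w}]$ has at most one component through $p$, counted with multiplicity.
\end{lemma}

\begin{proof}
Write $\YY=\YY^{\tilde w}$ and assume that $p\in\YY_0$. It suffices to prove $\dim T_p\YY_0\le\dim U$, for then $\YY_0$ is smooth at $p$.
Let $\fb'$ and $\fn'$ be the conjugates of $\fb$ and $\fn$ by $\tilde x$. Then
\[
T_p\EE_0=\{(\alpha,\eta)\in\fg/\fb'\times\fg:\eta-[\alpha,f]\in\fn'\}.
\]
We claim that every $(\alpha,\eta)\in T_p\YY_0$ satisfies
\begin{equation}\label{eq: three}
\eta\in\fn,\qquad\alpha\in T_{\tilde x}\hat X,\qquad\sum_{k=0}^{m-1}f^k\eta f^{m-1-k}\text{ annihilates }T_{\tilde x}\hat X.
\end{equation}
The first two conditions are clear. For the third, put $\rho=\prod_{a=1}^m(\xi-a\tau)$ for $(gB,\xi,\tau)\in\YY$.
By the Cayley--Hamilton theorem for the diagonal blocks, both $\rho$ and $g^{-1}\rho g$ lie in the nilradical of $\operatorname{Lie}Q$.
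So $\rho$ is a covector at $gB$, conormal to the $Q$-orbit of $gB$. On a dense subset of $\YY$ this orbit is open in $\hat X$.
Since $\YY$ is reduced and $\hat X$ is smooth at $\tilde x$, the morphism $(gB,\xi,\tau)\mapsto(gB,\rho)$ takes a neighborhood of $p$ in $\YY$ to the conormal bundle of $\hat X$.
It takes $p$ to the zero section, as $f^m=0$. Differentiating gives the third condition.

The torus $\Sb$ fixes $p$ and preserves $\YY_0$, so we may bound each weight space of $T_p\YY_0$ separately.
In weight zero, $\alpha$ and $\eta$ come from $\operatorname{Lie}L$. As $f$ is a regular nilpotent element there, $\eta\in\fn$ forces $\alpha=0$.
So this weight space has dimension at most $\dim(U\cap L)$.

Now let $i<j$. The weights of $\fg_{i,j}$ and of $\fg_{j,i}$ each occur $m^2$ times in $T_p\EE_0$.
We show that together they occur at most $m^2$ times in $T_p\YY_0$.
\begin{enumerate}
\item Suppose that $t_{i,j}x<x$. Then $\fg_{j,i}\subset\fn'$, and the vectors of this weight are $(0,\eta)$ with $\eta\in\fg_{j,i}$.
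The first condition in \eqref{eq: three} gives $\eta=0$.
\item Suppose that $x<t_{i,j}x\not\le w$. The vectors of the two weights are $(\alpha,[\alpha,f])$ with $\alpha\in\fg_{j,i}$, and $(0,\eta)$ with $\eta\in\fg_{i,j}$.
The second condition gives $\alpha=0$, by Lemma \ref{lem: hatX}.
\item Suppose that $x<t_{i,j}x\le w$. The vectors are as in the previous case.
The first condition gives $[\alpha,f]=0$, which leaves $m$ dimensions for $\alpha$.
By Lemma \ref{lem: hatX}, the third condition gives $\sum_kf^k\eta f^{m-1-k}=0$.
Identify $\fg_{i,j}$ with $m\times m$ matrices, and let $f_0$ be one Jordan block. This linear map takes $E_{m,1}f_0^c$ to $f_0^c$ for $0\le c<m$.
So its rank is at least $m$, which leaves at most $m^2-m$ dimensions for $\eta$.
\end{enumerate}
In total, $\dim T_p\YY_0\le\dim(U\cap L)+m^2\binom n2=\dim U$.
\end{proof}

\subsection{Conclusion of proof}
\begin{proof}[Proof of Proposition \ref{prop: smooth}]
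Define $\theta$ on $K$ by $\theta(u_1,\dots,u_m)=\prod_aP_{u_a,w}(1)$, and extend it by zero to $S_N$. Then $\Phi(\theta)=\theta(\tilde x)=1$.

Write $\theta=\sum_{y\in S_N}b_y\varphi_y$. Since $\theta$ is supported on elements $\le\tilde w$, we have $b_{\tilde w}=1$. By \eqref{eq: inv},
\[
b_y=\sum_{u\in K}\sgn(uy)\,P_{\omega u,\omega y}(1)\,\theta(u).
\]
Let $\omega_K$ be the longest element of $K$. Apply \eqref{eq: BB} to $W'=K$, $z=\omega\omega_K$ and the upper index $\omega y$.
The inversion formula for $K$ then gives $b_y=\sgn(y\tilde w)\,a_{\omega_K\tilde w}$. Hence
\begin{equation}\label{eq: cycle}
\sgn\tilde w\,\CC(\theta)=\sum_y|b_y|\CC(\IC_y).
\end{equation}

On the other hand, $\sgn\tilde w\,\CC_M(\theta)$ is the characteristic cycle of the intersection complex of $X_w^m$.
It is $[\Lambda^M_{\tilde w}]$ plus a combination of the $[\Lambda_y^M]$ for singular points $y$ of $X_w^m$.
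For such $y$ we have $\tilde x\notin X_y$ by Lemma \ref{lem: hatX}, so $p\notin\YY^y$.
By Lemmas \ref{lem: spec} and \ref{lem: tangent}, the cycle \eqref{eq: cycle} has at most one component through $p$, counted with multiplicity.

By \eqref{eq: pin}, the term $y=\tilde w$ already supplies such a component. All terms are effective, so the others miss $p$.
Lemma \ref{lem: whit} now gives $\Phi(\varphi_{\tilde w})=\Phi(\theta)=1$.
\end{proof}

\section{Proof of Propositions \ref{prop: eight} and \ref{prop: univ}}\label{sec: mu}

\subsection{Notation and auxiliary results}
Let $\sigma=\sigma_{a,b}$ be the permutation $(b+1,\dots,b+a,1,\dots,b)$ in one-line notation. Note that $\tilde\sigma_{a,b}=\sigma_{ma,mb}$.
For an $a\times b$ matrix $A$, let $r_A(i,j)$ be the rank of the upper left $i\times j$ submatrix of
$\left(\begin{smallmatrix}A&1_a\\1_b&0\end{smallmatrix}\right)$. Elimination gives
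\begin{equation}\label{eq: ranks}
r_A(i,j)=r_\sigma(i,j)+\rk A_{(j-b,\,i],\,(i-a,\,j]},
\end{equation}
where the two intervals specify rows and columns, and indices out of range are ignored. For $u\le\sigma$ put
\[
Z_u=\{A:r_A\le r_u\}.
\]
It suffices to impose the inequalities where $i$ is a descent of $u$ and $j$ is a descent of $u^{-1}$ \cite{Ful}.

The variety $Z_u$ is the intersection of the Schubert cell of $\sigma$ with the opposite Schubert variety of $u$.
So it is irreducible of dimension $\ell(\sigma)-\ell(u)$, and it is a transversal slice at $\sigma$ in that opposite variety.
Since $\mu(u,\sigma)=\mu(\omega\sigma,\omega u)$ \cite{KL},
\begin{equation}\label{eq: mu}
\mu(u,\sigma)=\dim\mathcal H^{-1}(\IC(Z_u))_0.
\end{equation}
We compute such stalks by means of bundles over products of Grassmannians, in the manner of graded quiver varieties \cite{Nak}.

\subsection{A pair in $S_8$}
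\begin{proof}[Proof of Proposition \ref{prop: eight}]
Here $\tilde w=\sigma_{4m,4m}$, and $x$ is an involution of length $8$ with descents $2,4,6$.
Evaluating \eqref{eq: ranks} at the nine relevant points shows that $Z_{\tilde x}$ consists of the matrices whose upper, lower, left and right halves all have rank $\le m$.
(For $m=1$ this is the singularity of Kashiwara and Saito \cite{KSa}.)
Let $u=\tilde xt_{m,m+1}$. Then $Z_u\subset Z_{\tilde x}$ is the locus where the first $m$ rows are linearly dependent. Its dimension is $8m^2-1$.

Let $E=0\oplus\C^m\subset\C^{2m}$. Let $\tilde Z$ be the variety of tuples $(\lambda,V_1,\dots,V_4,A)$,
where $V_i\subset\C^{2m}$ has dimension $m$, $\lambda$ is a line in $V_1\cap E$, and $A\in(V_1\oplus V_2)\otimes(V_3\oplus V_4)$.
It is a vector bundle of rank $4m^2$ over a smooth connected projective variety of dimension $4m^2-1$.
The map $\pi:\tilde Z\to Z_u$ that keeps only $A$ is proper.

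Stratify $\tilde Z\times_{Z_u}\tilde Z$ by the numbers $e_i=\dim(V_i\cap V_i')$ and by whether $\lambda=\lambda'$.
The pairs $(V_i,V_i')$ depend on $2m^2-e_i^2$ parameters, and $A$ depends on $(e_1+e_2)(e_3+e_4)$.
By homogeneity we may count the remaining parameters with $E$ allowed to vary.
Two distinct lines add $2(m-1)$ parameters and impose $2m$ conditions on $E$. A common line adds $e_1-1$ parameters and imposes $m$ conditions.
So a non-empty stratum has dimension
\[
8m^2-\tfrac12\sum_{i\le2<j}(e_i-e_j)^2-\begin{cases}2&\text{if }\lambda\ne\lambda',\\m+1-e_1&\text{if }\lambda=\lambda'.\end{cases}
\]
This is less than $8m^2-1$ for every stratum except the diagonal. Hence $\pi$ is a small resolution of $Z_u$.
By \eqref{eq: mu}, $\mu(u,\tilde w)=\dim H^{8m^2-2}(\pi^{-1}(0))=1$.
\end{proof}

\subsection{An arbitrary pattern}
We turn to Proposition \ref{prop: univ}. Fix an integer $g>4d^2m+2d+4$ with $g\equiv d\pmod2$, and put
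\[
k=1+\tfrac12(g+d),\quad a=d+gk,\quad b=gk,\quad R=g(g+d)m^2,\quad D=d^2m^2.
\]
We take $n_1=a+b$ and $w_1=\sigma_{a,b}$.

Consider matrices of size $ma\times mb$. Divide the columns into $g$ \emph{strips} of width $km$.
Leave the first $dm$ rows aside, and divide the other rows into $g$ strips of height $km$.
Given $y$ as in the proposition, let $Z$ be the set of matrices $A$ such that all $2g$ strips have rank $\le m$ and
\[
r_A(i,jkm)\le r_y(i,jm)\qquad(i\le dm,\ j\le d).
\]
Let $\tilde Z$ parameterize $A\in Z$ together with an $m$-dimensional subspace of $\C^{km}$ for each strip.
The subspace must contain the columns of the strip in the case of a row strip, and its rows in the case of a column strip.
The projection $\pi:\tilde Z\to Z$ is proper and surjective.

After choosing bases of these subspaces, $A$ is given by a matrix $A_0$ of size $(d+g)m\times gm$.
The only condition on $A_0$ is that its upper left $dm\times dm$ corner lies in the matrix Schubert variety $\Omega_y$.
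This is the variety of matrices whose upper left ranks are $\le r_y$. (As $y$ is minimal in $Hy$, the conditions at columns divisible by $m$ suffice.)
It is $Z_y$ for $\sigma_{dm,dm}$. So it is irreducible of dimension $D-\ell(y)$, and the stalks of its intersection complex lie in degrees of one parity.

Thus $\tilde Z$ is a locally trivial bundle with fiber $\Omega_y\times\C^{R-D}$ over a product $\mathcal G$ of $2g$ Grassmannians.
We have $\dim\mathcal G=2g(k-1)m^2=R$. In particular, $Z$ is irreducible.

\begin{lemma}\label{lem: ident}
We have $Z=Z_{\tilde x_1y}$ for some $x_1\in S_{n_1}$ with $x_1(j)=(j-1)k+1$ for $j\le d$.
\end{lemma}

\begin{proof}
By \eqref{eq: ranks}, $Z$ is defined by upper bounds on numbers $r_A(i,j)$ where $m\mid j$, and $m\mid i$ or $i\le dm$.
So $Z=Z_u$, where $r_u=r_A$ for generic $A\in Z$.
The permutation $u$ has no descent at $i>dm$ with $m\nmid i$. Otherwise $Z$ would contain the larger variety $Z_{ut_{i,i+1}}$.
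Likewise $u^{-1}$ is increasing on each block.

Let $i\ge dm$ and $j$ be multiples of $m$, and let $A$ be generic.
The submatrix in \eqref{eq: ranks} is a union of $m\times m$ blocks.
It has the same rank as the submatrix of $A_0$ given by the strips, and by the rows among the first $dm$, that it meets. There are three possibilities for the latter.
\begin{enumerate}
\item If $i\le ma$ and $j\le mb$, it is an upper left submatrix containing the first $dm$ rows.
\item If $i\le ma$ and $j>mb$, it consists of entire rows.
\item If $i>ma$, it either avoids the first $dm$ rows or contains all of the last $gm$ rows.
\end{enumerate}
The corner of $A_0$ is invertible and its other entries are generic. So in each case the rank is maximal, and hence divisible by $m$.

It follows that $u$ maps each $I_i$ with $i>d$ increasingly onto a block.
Thus $u=\tilde x_1y'$ with $y'\in S_{md}$ and $x_1$ increasing on $\{1,\dots,d\}$.
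The equality $r_u(dm,jm)=m\min(d,\lceil j/k\rceil)$ gives the values $x_1(1),\dots,x_1(d)$.
Finally, $r_{y'}(i,jm)=r_u(i,jkm)=r_y(i,jm)$, so $Hy'=Hy$. Both $y$ and $y'$ are minimal in this coset, so they are equal.
\end{proof}

\begin{lemma}\label{lem: small}
The complex $\pi_*\IC(\tilde Z)$ is the direct sum of $\IC(Z)$ and a self-dual complex supported at $0$.
\end{lemma}

\begin{proof}
Let $\rho_1,\dots,\rho_{2g}$ be the ranks of the strips, and let $S\subset Z$ be a locus where they are constant.
If all $\rho_i=m$, then $S$ is open and dense, and $\pi$ is an isomorphism over $S$. If all $\rho_i=0$, then $S=\{0\}$. Consider any other $S$.

Let $\alpha$ and $\beta$ be the sums of the ranks of the row strips and of the column strips. Put $\alpha'=gm-\alpha$ and $\beta'=gm-\beta$. Then
\[
\dim S\le\sum_i\rho_i(km-\rho_i)+(dm+\alpha)\beta,
\]
and the fibers of $\pi$ over $S$ have dimension $\phi=R-(k-1)m(\alpha+\beta)$. Hence
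\[
\dim S+2\phi-2R\le\sum_i\rho_i(m-\rho_i)+\tfrac12dm(\beta-\alpha)-\tfrac12(\alpha\beta'+\alpha'\beta).
\]
Let $t=\min(\alpha+\beta,\alpha'+\beta')\ge1$. The sum over $i$ is at most $mt$, we have $|\beta-\alpha|\le t$, and
\[
\alpha\beta'+\alpha'\beta\ge\tfrac12(\alpha+\beta)(\alpha'+\beta')\ge\tfrac12tgm.
\]
By the choice of $g$ we get $\dim S+2\phi-2R\le tm(1+d/2-g/4)<-D$.

The stalks of $\IC(\Omega_y)$ lie in degrees $\le0$, so those of $\IC(\tilde Z)$ lie in degrees $\le D-2R$.
The stalks of $\pi_*\IC(\tilde Z)$ on $S$ therefore lie in degrees $\le2\phi+D-2R<-\dim S$.
This complex is self-dual, so it coincides with $\IC(Z)$ away from $0$. The decomposition theorem \cite{BBD} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: univ}]
For a complex $\mathcal K$, call $\sum_i\dim\mathcal H^{-i}(\mathcal K)_0\,v^i$ its stalk polynomial.
Let $\sum_{j\ge0}\kappa_jv^j$ be that of $\IC(\Omega_y)$. We have $\kappa_{D-\ell(y)}\ne0$.
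Let $\gamma=\sum_j\gamma_jv^j$, where $\gamma_j=\gamma_{-j}=\dim H^{R-j}(\mathcal G)$.

Since $\mathcal G$ is simply connected, parity shows that the stalk polynomial of $\pi_*\IC(\tilde Z)$ is $v^{R-D}\gamma\sum_j\kappa_jv^j$.
By Lemma \ref{lem: small} it is the sum of the stalk polynomial of $\IC(Z)$, which lies in $v\Z[v]$, and a Laurent polynomial invariant under $v\mapsto v^{-1}$.
Subtract the coefficient of $v^{-1}$ from that of $v$. By \eqref{eq: mu} and Lemma \ref{lem: ident},
\[
\mu(\tilde x_1y,\tilde w_1)=\sum_j\kappa_j\,(\gamma_{R-D+j-1}-\gamma_{R-D+j+1}).
\]
All the indices are non-negative, so all the terms are non-negative by unimodality.

Write $[c]=(v^c-v^{-c})/(v-v^{-1})$. The variety $\mathcal G$ is the square of a smooth projective variety of dimension $R/2$.
By hard Lefschetz, $\gamma$ is a sum of polynomials $[c]$ that includes $[R/2+1]^2=[1]+[3]+\dots+[R+1]$.
Hence $\gamma_i>\gamma_{i+2}$ for all even $i$ with $0\le i\le R$.
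As $R$ is even and $\ell(y)$ is odd, the term $j=D-\ell(y)$ is positive. Finally, $x_1(1)=1\ne w_1(1)$.
\end{proof}

\section{Poles}\label{sec: poles}

By \eqref{eq: dict}, a pole of $\tP_{x,w}$ means that
\[
\deg\nu_{x,u}>\tfrac1m\big(\ell(u)-\ell(\tilde x)\big)
\]
for $u=\tilde w$. We will find a permutation $u$, not of this form, that satisfies the inequality with a margin quadratic in $n$.
Proposition \ref{prop: univ} then turns $u$ into a block permutation at a cost linear in $n$.

\subsection{Involutions}
\begin{lemma}\label{lem: duflo}
If $u$ is an $H$-reduced involution, then $v^{\af(u)}$ occurs in $\nu_{e,u}$.
\end{lemma}

\begin{proof}
Let $\operatorname{pr}$ be the projection onto the Hecke algebra of $H$ that kills $T_z$ for $z\notin H$. It is a bimodule map.
If $z$ and $z'$ are minimal representatives of $S_N/H$, then $\operatorname{pr}(T_{z^{-1}}T_{z'})$ is $1$ for $z=z'$ and $0$ otherwise.
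Write $C_{u^{-1}}C_u=\sum_y\beta_yC_y$. Apply $\operatorname{pr}$ and then the character $T_y\mapsto(-v)^{\ell(y)}$. This gives
\[
\sum_y\beta_y\,\nu_{e,y}=\sum_z(c^H_{z,u})^2\in1+v\Z[v].
\]
Recall that $0\preceq\nu_{e,y}\preceq h_{e,y}$. We use two facts from \cite[Chapters 14--15]{Lus}.
First, $h_{e,y}\in v^{\af(y)}\Z[v]$, and $v^{\af(y)}$ occurs only if $y$ is an involution.
Second, $\beta_y\in v^{-\af(y)}\Z[v]$, and $v^{-\af(y)}$ occurs only if $y$ is in the left cell of $u$.
A left cell of $S_N$ contains exactly one involution. So the constant term comes from $y=u$, and the lemma follows.
\end{proof}

\subsection{Sorting}
The \emph{matrix} of $u\in S_{mn}$ is the $n\times n$ matrix with entries $\#(u(I_i)\cap I_j)$.
It determines $HuH$, and its row and column sums are $m$. We think of an entry $c$ as $c$ units.
To \emph{sort} $d$ consecutive columns means to move their $md$ units within their rows,
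so that the top $m$ units lie in the first of these columns, the next $m$ in the second, and so on.

\begin{lemma}\label{lem: sort}
Let $x\in S_n$ and $u\in S_{mn}$ with $\nu_{x,u}\ne0$, and let $\Gamma$ be a set of $d$ consecutive columns.
Then there are $n'$, $x'\in S_{n'}$ and $u'\in S_{mn'}$ with the following properties.
\begin{enumerate}
\item $\nu_{x',u'}\ne0$ and $\deg\nu_{x',u'}\ge\deg\nu_{x,u}$.
\item The numbers $n'-n$ and $(\ell(u')-\ell(\tilde x'))-(\ell(u)-\ell(\tilde x))$ are bounded above in terms of $d$ and $m$.
\item The matrix of $u'$ is obtained from that of $u$ by sorting $\Gamma$, and then adding rows at the bottom and columns among or next to those of $\Gamma$.
Each new row and column has a single non-zero entry.
\end{enumerate}
The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
Write $\Gamma=\{c+1,\dots,c+d\}$. Let $y\in S_{md}$ be the pattern formed by the values of $u$ that lie in the blocks indexed by $\Gamma$.
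By \eqref{eq: red}, $y$ is minimal in $Hy$.

Suppose first that $\ell(y)$ is odd. Take $n_1,x_1,w_1$ from Proposition \ref{prop: univ}, and put $n'=n+n_1-d$.
Let $z\in S_{n'}$ be the permutation that is increasing on $\{1,\dots,n\}$ and satisfies $z(n+j)=c+x_1(d+j)$ for $1\le j\le n_1-d$.
The values of $\tilde zu$ in $I_{c+1}\cup\dots\cup I_{c+n_1}$ form the pattern $\tilde x_1y$.
Let $u'$ be obtained by rearranging these values into the pattern $\tilde w_1$, and put $x'=zx$.
The third property holds because $w_1$ is increasing on $\{1,\dots,d\}$.

The elements $\tilde zu$ and $u'$ lie in one coset of a standard parabolic subgroup.
So $h_{\tilde zu,u'}=h_{\tilde x_1y,\tilde w_1}$ (see e.g.\ \cite[\S3.1]{BB}), and $\mu(\tilde zu,u')\ne0$.
Let $J$ be generated by $S_{mn}$ and $H$. Since $x_1(1)\ne w_1(1)$, we have $u'\notin\tilde zJ$.
By \eqref{eq: cmu} and \eqref{eq: trans},
\[
\nu_{x',u'}\succeq c^J_{\tilde zu,u'}\,\nu_{x,u}\succeq v\,\nu_{x,u}.
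\]
This is the first property. The difference of lengths in the second is $\ell(\tilde w_1)-\ell(\tilde x_1y)\le(mn_1)^2$.

Suppose now that $\ell(y)$ is even. Let $z\in S_{n+2}$ be increasing on $\{1,\dots,n\}$, with $z(n+j)=c+d+j$ for $j=1,2$.
Put $u''=\tilde z\cdot(u,\delta_1)$, where $(u,\delta_1)\in J=S_{mn}\times S_{2m}$.
By \eqref{eq: trans}, $\nu_{zx,u''}\succeq v\,\nu_{x,u}$.
The pattern of $u''$ in the columns $c+1,\dots,c+d+2$ is $(y,\delta_1)$, which has odd length. Apply the first case to these columns.
The two added rows are the lowest ones, so after sorting they occupy the last two of these columns, one each.

The last assertion follows from $\nu_{x^{-1},u^{-1}}=\nu_{x,u}$.
\end{proof}

\subsection{Conclusion of proof}
\begin{proof}[Proof of Theorem \ref{thm: rest}(\ref{part: pole})]
Let $l$ be a large multiple of $m$. Implied constants depend only on $m$.
Let $A'$ and $A''$ be the permutation matrices of the longest elements of $S_{2l}$ and of $S_l\times S_l$.
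Let $u\in S_{2lm}$ be the $H$-reduced permutation with matrix $(m-1)A'+A''$. This matrix is symmetric, so $u$ is an involution.

The permutation $u$ is a disjoint union of $m-1$ decreasing subsequences of length $2l$ and two of length $l$.
By Greene's theorem \cite{Gre}, the column lengths of its shape dominate these lengths. By convexity,
\[
\af(u)\ge(m-1)\binom{2l}2+2\binom l2=(2m-1)l^2-ml.
\]
The length of $u$ is the number of pairs of units of which one lies strictly above and strictly to the right of the other.
Each unit of $A''$ forms such a pair with $l-1$ units of $A'$. Hence
\[
\ell(u)=(m-1)^2\binom{2l}2+2\binom l2+2(m-1)l(l-1)\le(2m^2-2m+1)l^2.
\]

Divide the rows, and also the columns, into $2l/m$ consecutive groups of size $m$.
The number of units in the intersection of a row group and a column group is divisible by $m$.
Start from the pair $(e,u)$, as Lemma \ref{lem: duflo} allows, and apply Lemma \ref{lem: sort} to each column group in turn.
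Afterwards, every column has either $0$ or $m$ units in each row group. Now apply the lemma to each row group in turn.
In the resulting matrix every row has a single non-zero entry. By \eqref{eq: red}, the resulting pair has the form $(x,\tilde w)$.

We used the lemma $4l/m$ times, always with $d=m$. So $x\le w$ lie in $S_{n'}$ with $n'=O(l)$, and
\[
\deg\nu_{x,\tilde w}\ge\af(u),\qquad m^2(\ell(w)-\ell(x))\le\ell(u)+O(l).
\]
By \eqref{eq: dict}, the order of the pole of $\tP_{x,w}$ at $q=0$ is
\[
\tfrac12\big(\deg\nu_{x,\tilde w}-m(\ell(w)-\ell(x))\big)\ge\frac{m-1}{2m}\,l^2-O(l).
\]
The Laurent polynomial $\tP_{x,w}$ does not change when $x$ and $w$ are viewed in $S_n$ with $n\ge n'$.
So for large $n$ we may take $l$ at least a fixed positive multiple of $n$. This proves the theorem.
\end{proof}

\end{document}
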